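\documentclass[a4paper,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\gl}{\mathfrak{g}_\ell}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Sharp Prethermalization Timescales in Isolated Quantum Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
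\maketitle

\begin{abstract}
We determine the worst-case lifetime of the prethermal regime, as $\eps\to0$, for lattice Hamiltonians $H=N+\eps P$ with $N$ on-site and of integer spectrum. If $P$ has finite local norm $\|P\|_\kappa$, two extensive local quantities are quasi-conserved up to times $\exp((\eps_*-o(1))/\eps)$, with $\eps_*=\kappa e^{\kappa}/(2\|P\|_\kappa)$, and this constant is optimal in every dimension. For finite-range chains the lifetime is superexponential, namely $\exp((c+o(1))\,\eps^{-1}\ln\eps^{-1})$, and we find the optimal $c$. In two or more dimensions a finite range gives no such gain.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A many-body system with two well separated energy scales exchanges energy between them very slowly. Before reaching equilibrium it therefore spends a long time in a \emph{prethermal} regime, constrained by approximate conservation laws; see \cite{Review} for an overview. The basic quantitative question is how long this regime is guaranteed to last.

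For periodically driven systems, heating times that are exponential, or nearly so, in the frequency were established in \cite{KMS,MKS,ADHH-PRB,ADHH}. For isolated systems the standard model is
\begin{equation}\label{eq:H}
H=N+\eps P,
\end{equation}
with $N$ a sum of on-site terms of integer spectrum and $P$ extensive and local. Abanin, De Roeck, Ho and Huveneers \cite{ADHH} proved that a dressed version of $N$ is quasi-conserved up to times $\exp(c/(\eps\ln^3\eps^{-1}))$. Applications and extensions include \cite{EFKN,YinLucas}. Gallone \cite{Gallone} recently removed the logarithm and obtained the timescale $e^{\eps_0/\eps}$, with
\begin{equation}\label{eq:eps0}
\eps_0=\frac{(e-1)\kappa}{64\pi(3(e-1)+e^2)\|P\|_\kappa}\approx\frac{\kappa}{1468\,\|P\|_\kappa}.
\end{equation}
To our knowledge this is the best bound available for \eqref{eq:H}. It leaves open whether the constant, or even the order $1/\eps$ of the exponent, is the right one.

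Linear response suggests that the answer depends on the dimension. Abanin, De Roeck and Huveneers \cite{ADH} observed that the linear absorption rate of a finite-range chain decays faster than exponentially in the frequency. They did not expect this to persist for $d\ge2$, or for exponentially decaying interactions. The mechanism is the slow growth of iterated commutators in one dimension \cite{Araki}, which is now known to produce a logarithmic correction \cite{Parker,AD} and which fails in two dimensions \cite{Bouch}. These results concern moments and response functions, and do not control the full evolution up to the prethermal time.

In this work we answer the question for the full evolution generated by \eqref{eq:H}. Under the hypotheses of \cite{Gallone} we replace $\eps_0$ by the optimal constant. For finite-range chains we gain a factor $\ln\eps^{-1}$ in the exponent, again with the optimal constant. For $d\ge2$ we show that the order $1/\eps$ is attained by finite-range interactions.

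The local norms and the averaging formalism are those of \cite{ADHH,Gallone}. Our normal form is truncated in the size of the supports, in analogy with the Fourier cutoff of Nekhoroshev theory \cite{Poschel}. That the averaged perturbation fixes the exponent has a classical counterpart in Treschev's sharp form \cite{Treschev} of Neishtadt's averaging theorem \cite{Neishtadt}. The example in $d\ge2$ uses Bouch's idea \cite{Bouch,Tasaki} of lattice trees that can be grown in factorially many ways.

\paragraph{Notation.} We write $A(t)=e^{\ii Ht}Ae^{-\ii Ht}$, $\Ad_AB=[A,B]$ and $\Theta=\ln(1/\eps)$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Setting and main results}

Let $\Lambda=\mathbb Z^d\cap[-L,L]^d$, with a copy of $\mathbb C^q$ at each site. An \emph{extensive local operator} is an operator $A=\sum_SA_S$ together with its decomposition. Here $S$ runs over the nonempty connected subsets of $\Lambda$, and $A_S$ is supported on $S$. It is called (anti-)self-adjoint if every $A_S$ is. For $\rho\ge0$ set
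\[
\|A\|_\rho=\max_{x\in\Lambda}\sum_{S\ni x}\|A_S\|_\op\,e^{\rho|S|},\qquad |A|_\rho=e^{-\rho}\|A\|_\rho .
\]
The first norm is the one used in \cite{Gallone}. The second has weights $e^{\rho(|S|-1)}$ and is more convenient here. Both are nondecreasing in $\rho$, and $\|A\|_\op\le|\Lambda|\,|A|_0$.

In \eqref{eq:H}, $P$ is a self-adjoint extensive local operator and $N=\sum_xN_x$, where $N_x$ is self-adjoint, is supported on $\{x\}$ and has integer spectrum. The \emph{average} $\bar A$ of $A$ is defined by
\[
\bar A_S=\frac1{2\pi}\int_0^{2\pi}e^{\ii\theta N}A_Se^{-\ii\theta N}\,d\theta .
\]
It satisfies $[N,\bar A_S]=0$ and $|\bar A|_\rho\le|A|_\rho$. Given $\kappa>0$ and $0<\bar J\le J$, we consider two sets of hypotheses.
\begin{itemize}
\item[(A)] The dimension $d$ is arbitrary, $|P|_\kappa\le J$ and $|\bar P|_\kappa\le\bar J$.
\item[(B)] $d=1$, there is an integer $r\ge1$ with $P_S=0$ for $|S|>r+1$, and $|P|_0\le J$, $|\bar P|_0\le\bar J$.
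\end{itemize}
In case (B) the number $\kappa$ is arbitrary. The setting of \cite{Gallone} is covered by (A) with $\bar J=J=e^{-\kappa}\|P\|_\kappa$.

\begin{theorem}\label{thm:main}
Assume \textup{(A)} or \textup{(B)} and let $0<\kappa'<\kappa$. There are $\eps_1,C>0$, depending only on $d,\kappa,\kappa',J,\bar J$ and, in case \textup{(B)}, on $r$, such that the following holds for $0<\eps\le\eps_1$. Define $\Gamma=\Gamma(\eps)$ by
\begin{equation}\label{eq:Gamma}
\ln\frac1\Gamma=\frac{\kappa}{2\bar J\eps}-\frac C{\sqrt\eps}\quad\text{in case \textup{(A)}},\qquad
\ln\frac1\Gamma=\frac{\Theta-2\ln\Theta-C}{2r\bar J\eps}\quad\text{in case \textup{(B)}}.
\end{equation}
Then there are self-adjoint extensive local operators $\cN,\cZ$ with these properties.
\begin{itemize}
\item[(i)] \emph{Structure:} $\cN$ is unitarily equivalent to $N$, and so has integer spectrum.
\item[(ii)] \emph{Locality and closeness:} $\|\cN-N\|_{\kappa'}\le C\eps$ and $\|\cZ-\eps\bar P\|_{\kappa'}\le C\eps^2$.
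\item[(iii)] \emph{Quasi-conservation:} for all $t\in\mathbb R$,
\[
\frac{\|\cN(t)-\cN\|_\op}{|\Lambda|}\le C\eps\,\Gamma\min\{\|N\|_0|t|,\,1+\eps|t|\},\qquad
\frac{\|\cZ(t)-\cZ\|_\op}{|\Lambda|}\le C\eps^2\,\Gamma\,|t| .
\]
\item[(iv)] \emph{Commutativity:} $[\cN,\cZ]=0$.
\item[(v)] \emph{Effective dynamics:} if $O$ is supported on $S_O$, then for all $t\in\mathbb R$
\[
\|O(t)-e^{\ii(\cN+\cZ)t}Oe^{-\ii(\cN+\cZ)t}\|_\op\le C'\|O\|_\op\,\eps\,\Gamma\,|t|\,(1+\eps|t|)^d,
\]
where $C'$ depends in addition on $|S_O|$. In particular the error is $O(\eps)$ for $|t|\le\Gamma^{-1/(d+1)}$.
\end{itemize}
\end{theorem}

To discuss optimality we need a notion of lifetime that does not refer to a dressing. The density of $N$ is unsuitable, since energy conservation keeps it constant up to $O(\eps)$ at all times \cite{Gallone}. We use the density of $\bar P$. Items (ii) and (iii) give
\begin{equation}\label{eq:Delta}
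\Delta(t):=\frac1{|\Lambda|}\|\bar P(t)-\bar P\|_\op\le C\eps\,(1+\Gamma|t|).
\end{equation}
For a class of systems $(\Lambda,q,N,P)$, let $T(\eps)$ be the infimum of the times $t>0$ at which some system in the class has $\Delta(t)\ge J/2$.

\begin{theorem}\label{thm:opt}
For all sufficiently small $\eps$ the following hold, with constants independent of $\eps$.
\begin{itemize}
\item[(a)] For the class \textup{(A)} with $\bar J=J$, in any dimension,
\[
\frac\kappa{2J\eps}-\frac C{\sqrt\eps}\le\ln T(\eps)\le\frac\kappa{2J\eps}+C\,\Theta .
\]
\item[(b)] For the class \textup{(B)} with $\bar J=J$,
\[
\frac{\Theta-2\ln\Theta-C}{2rJ\eps}\le\ln T(\eps)\le\frac{\Theta+\ln\Theta+C}{2rJ\eps}.
\]
\item[(c)] For $d\ge2$ and the class defined by $|P|_0\le J$ and $P_S=0$ for $|S|>4$,
\[
c/\eps\le\ln T(\eps)\le C/\eps .
\]
\end{itemize}
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}
\item[(i)] Under the hypotheses of \cite[Theorem 1.1]{Gallone}, the constant $\eps_0$ of \eqref{eq:eps0} is replaced by
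\[
\eps_*=\frac{\kappa e^\kappa}{2\|\bar P\|_\kappa}\ge\frac{\kappa e^\kappa}{2\|P\|_\kappa}>733\,e^\kappa\eps_0
\]
(by an arbitrarily large number if $\bar P=0$). The locality exponent $\kappa/2$ of the dressed operators is replaced by any $\kappa'<\kappa$. The constants do not depend on $\Lambda$, $q$ or $\|N\|_0$. The gain is asymptotic in $\eps$: unlike \cite{Gallone}, we do not make the prefactors explicit.
\item[(ii)] Any pair $\cN,\cZ$ obeying Items (ii) and (iii) of Theorem \ref{thm:main} yields \eqref{eq:Delta}. So Theorem \ref{thm:opt} shows that no other construction of such a pair can improve the leading term of either exponent in \eqref{eq:Gamma}. We do not determine the best constant in (c), and we do not claim that the power $1/(d+1)$ in Item (v) is optimal.
\item[(iii)] Theorem \ref{thm:opt} concerns the worst case in a class, and a particular model may live longer. Our examples have $q\le3$ and $\|N\|_0=1$, and they are tuned to $\eps$. Given a sequence $\eps_j\to0$, one can fill successive, rapidly growing shells of $\mathbb Z^d$ with the blocks of Section \ref{sec:opt} tuned to $\eps_j$. This gives a single interaction that attains the bounds along the sequence.
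\end{itemize}
\end{remark}

\subsection{An application: the Ising model in a strong field}

Let $X_x,Y_x,Z_x$ be the Pauli matrices, fix $b\in\mathbb R$, and consider
\[
H_{\mathrm{Is}}=\sum_xZ_x+\eps P,\qquad P=-\sum_{\langle x,y\rangle}X_xX_y-b\sum_xX_x ,
\]
where each nearest-neighbour bond is counted once. With $N=\sum_x(1+Z_x)/2$ we have $H_{\mathrm{Is}}=2(N+\frac\eps2P)-|\Lambda|$, and
\[
\bar P=-\frac12\sum_{\langle x,y\rangle}(X_xX_y+Y_xY_y),\qquad|\bar P|_\kappa\le2d\,e^\kappa .
\]
Case (A) with $\kappa=1$ shows that the dressed magnetization and the density of $\bar P$ are quasi-conserved up to times $\exp\big(\frac{1-o(1)}{2de\,\eps}\big)$, for every $b$. With the same rescaling, $b=0$ and the best $\kappa$, formula \eqref{eq:eps0} gives an exponent about $1468$ times smaller. For $d=1$, case (B) applies with $r=1$ and $\bar J=2$, and gives the times
\[
\exp\Big(\frac{1-o(1)}{2\eps}\,\ln\frac1\eps\Big).
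\]

\section{Normal form}

We use two conjugations. The first is an ordinary averaging step, which brings $H$ to the form $N+\eps\bar P+W$ with $W$ of second order. The second removes all non-resonant terms supported on at most $\ell$ sites at once. On such terms $\Ad_N$ has a spectral gap equal to $1$, while $\Ad_{\eps\bar P}$ has norm about $2\eps\bar J\ell$. We can therefore invert their sum as long as $\ell$ is slightly below $1/(2\bar J\eps)$, and a fixed point argument handles the nonlinear terms.

The remainder lives on sets of more than $\ell$ sites, so it has size about $e^{-\rho\ell}$, where $\rho$ is the locality exponent. In case (A), $\rho$ is close to $\kappa$. In case (B) it can be taken close to $\Theta/r$, because an interval can only grow at its two ends.

\subsection{Conjugation and homological equation}

Commutators are decomposed as
\[
[A,B]_S=\sum_{S_1\cup S_2=S,\ S_1\cap S_2\ne\varnothing}[A_{S_1},B_{S_2}] .
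\]
In particular $[N,A]_S=[N,A_S]$. Identities between extensive local operators are meant term by term. These operators form a finite-dimensional space, so the series $e^{\Ad_A}B$ converges, and it provides a decomposition of $e^ABe^{-A}$. We set
\[
|A|'_\rho=\max_x\sum_{S\ni x}|S|\,\|A_S\|_\op\,e^{\rho(|S|-1)} .
\]
Items (i) and (iii) of the next lemma are variants of standard estimates \cite{ADHH,Gallone}.

\begin{lemma}\label{lem:comm}
Let $\rho\ge0$.
\begin{itemize}
\item[(i)] $|[A,B]|_\rho\le2\big(|A|'_\rho|B|_\rho+|A|_\rho|B|'_\rho\big)$.
\item[(ii)] If $d=1$, then $|[A,B]|_\rho\le2\big(|A|'_\rho|B|_0+|A|_0|B|'_\rho\big)+8|A|_\rho|B|_\rho$.
\item[(iii)] If $0<\sigma\le\min\{1,\rho\}$, then $|A|'_{\rho-\sigma}\le|A|_\rho/\sigma$ and
\begin{equation}\label{eq:Adj}
|\Ad_A^jB|_{\rho-\sigma}\le j!\,(4|A|_\rho/\sigma)^j\,|B|_\rho .
\end{equation}
If moreover $8|A|_\rho\le\sigma$, then
\begin{equation}\label{eq:conj}
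\begin{gathered}
|e^{\Ad_A}B-B|_{\rho-\sigma}\le\frac8\sigma|A|_\rho|B|_\rho,\qquad|e^{\Ad_A}B|_{\rho-\sigma}\le2|B|_\rho,\\
|e^{\Ad_A}N-N|_{\rho-\sigma}\le2\,|[A,N]|_\rho .
\end{gathered}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x$. We must sum $2\|A_{S_1}\|_\op\|B_{S_2}\|_\op e^{\rho(|S_1\cup S_2|-1)}$ over overlapping pairs with $x\in S_1$ or $x\in S_2$. By symmetry it suffices to treat $x\in S_1$. For overlapping sets,
\[
|S_1\cup S_2|-1\le(|S_1|-1)+(|S_2|-1).
\]
For fixed $S_1$, the sum of $\|B_{S_2}\|_\op e^{\rho(|S_2|-1)}$ over the sets $S_2$ that meet $S_1$ is at most $|S_1|\,|B|_\rho$. This gives (i).

If $d=1$, all sets are intervals. Those $S_2$ contained in $S_1$ leave the weight of $S_1$ unchanged, and their norms sum to at most $|S_1|\,|B|_0$. Every other $S_2$ contains an endpoint of $S_1$, so their weighted norms sum to at most $2|B|_\rho$. This gives (ii).

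For (iii), the inequality $ke^{-\tau(k-1)}\le e^{\tau-1}/\tau$ gives $|A|'_{\rho-\tau}\le e^{\tau-1}\tau^{-1}|A|_\rho$. Taking $\tau=\sigma$ proves the first claim. By (i) we also get $|[A,B]|_{\rho-\tau}\le4e^{\tau-1}\tau^{-1}|A|_\rho|B|_\rho$. Apply this $j$ times with $\tau=\sigma/j$, and use $e^\sigma(j/e)^j\le e\,(j/e)^j\le j!$, to obtain \eqref{eq:Adj}. Summing a geometric series of ratio at most $1/2$ gives \eqref{eq:conj}. For the last bound we use $e^{\Ad_A}N-N=\sum_{j\ge0}\Ad_A^j[A,N]/(j+1)!$.
\end{proof}

For an integer $\ell\ge1$, let $\Pi$ be the projection that deletes all terms with $|S|>\ell$, and let $\gl$ be its range. Commutators never shrink the sets $S$, so
\begin{equation}\label{eq:ideal}
\Pi[A,B]=\Pi[\Pi A,\Pi B].
\end{equation}
By Lemma \ref{lem:comm}(i), for every $\nu\ge0$,
\begin{equation}\label{eq:bounded}
|[A,B]|_\nu\le4\ell\,|A|_\nu|B|_\nu\qquad(A,B\in\gl).
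\end{equation}
We call a norm \emph{admissible} if it is a finite linear combination, with positive coefficients, of norms $|\cdot|_\nu$.

Write $A_S=\sum_{m\in\mathbb Z}A_{S,m}$ with $[N,A_{S,m}]=mA_{S,m}$. The sum is finite, and each $A_{S,m}$ is supported on $S$. Define $(\cI A)_S=\sum_{m\ne0}m^{-1}A_{S,m}$. Then $[N,\cI A]=A-\bar A$, and $\cI$ exchanges self-adjoint and anti-self-adjoint operators. The next lemma solves the homological equation for $N+D$ in place of $N$. To avoid losing a factor in the exponent, we bound the powers of $\cI$ directly, by a crude form of the Bohr--Favard inequality.

\begin{lemma}\label{lem:hom}
Let $|\cdot|_*$ be an admissible norm.
\begin{itemize}
\item[(i)] $|\cI^nA|_*\le2|A|_*$ for all $n\ge1$.
\item[(ii)] Let $D=\bar D$ be self-adjoint and put $\cD A=\Pi[D,A]$. Suppose that $|\cD A|_*\le(1-\delta)|A|_*$ on $\gl$, with $0<\delta\le1$. If $F\in\gl$ is self-adjoint and $\bar F=0$, then
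\[
G(F)=\sum_{n\ge0}(-\cD)^n\cI^{n+1}F\in\gl
\]
is anti-self-adjoint and satisfies $\Pi[N+D,G(F)]=F$ and $|G(F)|_*\le2|F|_*/\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $M$ large enough, let $k_n(\theta)=\sum_{0<|m|\le M}m^{-n}e^{-\ii m\theta}$. Then
\[
(\cI^nA)_S=\frac1{2\pi}\int_0^{2\pi}k_n(\theta)\,e^{\ii\theta N}A_Se^{-\ii\theta N}\,d\theta .
\]
By Cauchy--Schwarz and Parseval, $\frac1{2\pi}\int_0^{2\pi}|k_n|\le(\sum_{m\ne0}m^{-2})^{1/2}=\pi/\sqrt3<2$. This proves (i), and hence the convergence of the series and the bound in (ii).

Each $D_S$ commutes with $N$, so $\cD$ commutes with $\Ad_N$. Since $\bar F=0$,
\[
[N,G(F)]=\sum_{n\ge0}(-\cD)^n\cI^nF,\qquad\cD G(F)=-\sum_{n\ge1}(-\cD)^n\cI^nF ,
\]
and these add up to $F$. Finally, both $\cD$ and $\cI$ exchange self-adjoint and anti-self-adjoint operators, and each term of $G(F)$ contains an odd number of them.
\end{proof}

\subsection{Truncated normal form and consequences}

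\begin{lemma}\label{lem:fixed}
Let $D=\bar D$ and $W$ be self-adjoint, let $0<\delta\le1$, and let $|\cdot|_*$ be an admissible norm such that, for all $A,B\in\gl$,
\begin{equation}\label{eq:hyp}
|\Pi[A,B]|_*\le|A|_*|B|_*,\qquad|\Pi[D,A]|_*\le(1-\delta)|A|_*,\qquad|\Pi W|_*\le\frac\delta{32}.
\end{equation}
Then there are an anti-self-adjoint $G\in\gl$ and a self-adjoint $V=\bar V\in\gl$ with
\begin{equation}\label{eq:trunc}
\Pi\,e^{\Ad_G}(N+D+W)=N+\Pi D+V,\qquad|G|_*\le\tfrac14,\qquad|[N,G]|_*\le\tfrac12 .
\end{equation}
For every $\nu$ such that $4\ell|\cdot|_\nu\le|\cdot|_*$, they also satisfy
\begin{equation}\label{eq:low}
|V|_\nu\le2|W|_\nu,\qquad|[N,G]|_\nu\le4|W|_\nu+\tfrac14|D|_\nu .
\end{equation}
\end{lemma}

\begin{proof}
Put $w=|\Pi W|_*$. Let $\mathcal B$ be the compact convex set of self-adjoint $F\in\gl$ with $\bar F=0$ and $|F|_*\le4w$. For $F\in\mathcal B$ let $G=G(F)$, so that $|G|_*\le8w/\delta\le1/4$ and $\Pi[G,N+D]=-F$. Expanding the exponential and using \eqref{eq:ideal}, we find
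\begin{equation}\label{eq:Phi}
\Pi\,e^{\Ad_G}(N+D+W)=N+\Pi D-F+\Phi(F),
\end{equation}
where
\[
\Phi(F)=\sum_{j\ge0}\frac{(\Pi\Ad_G)^j\,\Pi W}{j!}-\sum_{j\ge1}\frac{(\Pi\Ad_G)^jF}{(j+1)!}.
\]
The operator $\Phi(F)$ is self-adjoint and depends continuously on $F$. The map $\Pi\Ad_G$ has norm at most $1/4$ on $\gl$, so
\begin{equation}\label{eq:Phibound}
|\Phi(F)|_*\le e^{1/4}|\Pi W|_*+\tfrac12(e^{1/4}-1)|F|_*\le2w .
\end{equation}
Hence $F\mapsto\Phi(F)-\overline{\Phi(F)}$ maps $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $F$. For this $F$, \eqref{eq:Phi} is the identity in \eqref{eq:trunc}, with $V=\overline{\Phi(F)}$. Moreover $[N,G]=F-\Pi[D,G]$, so $|[N,G]|_*\le\frac18+\frac14\le\frac12$.

Suppose now that $4\ell|\cdot|_\nu\le|\cdot|_*$. Then $4\ell|G|_\nu\le1/4$, so by \eqref{eq:bounded} the first inequality in \eqref{eq:Phibound} also holds for $|\cdot|_\nu$. Since $|F|_\nu\le2|\Phi(F)|_\nu$, we get
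\[
|\Phi(F)|_\nu\le\frac{e^{1/4}}{2-e^{1/4}}\,|W|_\nu\le2|W|_\nu .
\]
Also $|\Pi[D,G]|_\nu\le\frac14|D|_\nu$, by \eqref{eq:ideal} and \eqref{eq:bounded}. These bounds give \eqref{eq:low}.
\end{proof}

From now on $\kappa_1=(\kappa+\kappa')/2$, and $\eps$ is small in terms of the parameters listed in Theorem \ref{thm:main}. Note that $|P|_\kappa\le C$ in both cases.

\begin{lemma}\label{lem:NF}
Assume \textup{(A)} or \textup{(B)}. There are anti-self-adjoint $G_0,G$ and self-adjoint $Z=\bar Z$, $R$ such that
\begin{equation}\label{eq:NF}
e^{\Ad_G}e^{\Ad_{G_0}}H=N+Z+R
\end{equation}
and the following hold.
\begin{itemize}
\item[(i)] $G_0$, $G$, $[N,G_0]$ and $[N,G]$ have $|\cdot|_{\kappa_1}$-norm at most $C\eps$, and $|Z-\eps\bar P|_{\kappa_1}\le C\eps^2$.
\item[(ii)] With $\cR=e^{-\Ad_{G_0}}e^{-\Ad_G}R$ and $\Gamma$ as in \eqref{eq:Gamma}, we have $|R|_0\le\eps\Gamma$ and $|\cR|_0\le\eps\Gamma$.
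\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: averaging.} Let $G_0=\eps\cI P$ and $D=\eps\bar P$. Then $[G_0,N]=D-\eps P$, and $|G_0|_\nu\le2\eps|P|_\nu$ for all $\nu$. Expanding the exponential gives
\[
e^{\Ad_{G_0}}H=N+D+W,\qquad W=\eps\sum_{j\ge1}\frac1{j!}\,\Ad_{G_0}^j\Big(\frac{jP+\bar P}{j+1}\Big).
\]
By \eqref{eq:Adj}, for $\nu\ge0$ and $0<\tau\le1$,
\begin{equation}\label{eq:W}
|W|_\nu\le\frac{16}\tau\,\eps^2|P|_{\nu+\tau}^2\qquad\text{whenever }16\,\eps|P|_{\nu+\tau}\le\tau .
\end{equation}
In particular $|W|_{\kappa_1}\le C\eps^2$.

\emph{Step 2: choice of parameters.} We take
\[
\begin{array}{lllll}
\text{(A):}&\sigma=\sqrt\eps,&\rho=\kappa-\sigma,&\delta=1024\,J^2\sqrt\eps/\bar J,&|\cdot|_*=4\ell|\cdot|_\rho,\\[3pt]
\text{(B):}&\sigma=1,&\rho=(\Theta-2\ln\Theta)/r,&\delta=1/\Theta,&|\cdot|_*=4\ell|\cdot|_{\kappa_1}+8|\cdot|_\rho,
\end{array}
\]
and in both cases
\[
\ell=\Big\lfloor\frac{1-2\delta}{2\bar J\eps}\Big\rfloor .
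\]
In case (B) we have $|P|_\nu\le Je^{\nu r}$ and $\eps e^{\rho r}=\delta^2$, so $\eps|P|_{\rho+1}\le Je^r\delta^2$. Hence in both cases, for small $\eps$,
\begin{equation}\label{eq:common}
\rho\ge\max\{\kappa_1,4\sigma\},\quad16\,\eps|P|_{\rho+\sigma}\le\sigma\le1,\quad|\cdot|_*\ge4\ell|\cdot|_{\kappa_1},\quad|\cdot|_*\ge\frac2\sigma|\cdot|_\rho .
\end{equation}

We check \eqref{eq:hyp} in case (A). The first condition is \eqref{eq:bounded}. For the second, Lemma \ref{lem:comm}(i) and (iii) give, for $A\in\gl$,
\[
|[D,A]|_\rho\le2\eps\bar J\,(\ell+\sigma^{-1})\,|A|_\rho\le(1-2\delta+2\bar J\sqrt\eps)\,|A|_\rho\le(1-\delta)|A|_\rho .
\]
For the third, \eqref{eq:W} gives $|\Pi W|_*\le\frac2{\bar J\eps}\cdot16J^2\eps^{3/2}=\delta/32$.

We check \eqref{eq:hyp} in case (B). For $A,B\in\gl$ write $a_1=4\ell|A|_{\kappa_1}$ and $a_2=8|A|_\rho$, and define $b_1,b_2$ likewise. By \eqref{eq:bounded} and Lemma \ref{lem:comm}(ii),
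\[
4\ell\,|[A,B]|_{\kappa_1}\le a_1b_1,\qquad8\,|[A,B]|_\rho\le\tfrac12(a_2b_1+a_1b_2)+a_2b_2 .
\]
The sum is at most $(a_1+a_2)(b_1+b_2)$, which is the first condition. For $\nu\le\rho$ we have $|D|_0\le\eps\bar J$, $|D|_\nu\le J\delta^2$ and $|D|'_\nu\le(r+1)J\delta^2$. So Lemma \ref{lem:comm}(ii) gives
\[
|[D,A]|_\nu\le\big(2\eps\bar J\ell+(2r+10)J\delta^2\big)|A|_\nu\le(1-\delta)|A|_\nu .
\]
Taking $\nu=\kappa_1$ and $\nu=\rho$ proves the second condition. For the third, \eqref{eq:W} gives $|\Pi W|_*\le C\ell\eps^2+C\delta^4\le\delta/32$.

\emph{Step 3: the normal form.} Take $G$ and $V$ from Lemma \ref{lem:fixed}, put $Z=D+V$, and define $R$ by \eqref{eq:NF}. We have $|G|_{\kappa_1}\le1/(16\ell)\le C\eps$. Together with Step 1 and \eqref{eq:low} for $\nu=\kappa_1$, this proves (i).

By \eqref{eq:trunc}, $\Pi R=0$. Since $V\in\gl$, it follows that
\[
R=(1-\Pi)\big(e^{\Ad_G}(N+D+W)-N-D\big).
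\]
From \eqref{eq:trunc}, \eqref{eq:W} and \eqref{eq:common} we obtain
\[
|G|_\rho,\ |G_0|_\rho\le\frac\sigma8,\qquad|[N,G]|_\rho\le\frac14,\qquad|D|_\rho,\ |W|_\rho\le\frac1{16}.
\]
Thus \eqref{eq:conj} yields $|R|_{\rho-\sigma}\le2|[N,G]|_\rho+|D|_\rho+2|W|_\rho\le1$. Two more applications of \eqref{eq:conj} give $|\cR|_{\rho-3\sigma}\le4$, and $\Pi\cR=0$ by \eqref{eq:ideal}. All nonzero terms of $R$ and $\cR$ therefore have $|S|-1\ge\ell$, and
\[
|R|_0,\ |\cR|_0\le4\,e^{-(\rho-3\sigma)\ell}.
\]
Finally,
\[
(\rho-3\sigma)\ell\ge\frac\kappa{2\bar J\eps}-\frac C{\sqrt\eps}\quad\text{in case (A)},\qquad(\rho-3\sigma)\ell\ge\frac{\Theta-2\ln\Theta-C}{2r\bar J\eps}\quad\text{in case (B)}.
\]
Enlarging $C$ absorbs the additional term $\ln(4/\eps)$, and (ii) follows.
\end{proof}

We also need the Lieb--Robinson bound in a form where on-site terms do not contribute to the velocity \cite{HK,NRSS}. We recall its short proof. Distances are graph distances.

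\begin{lemma}\label{lem:LR}
Let $v=2\eps|P|'_{\kappa'}$, so that $v\le C\eps$. If $O$ and $B$ are supported on $S_O$ and $S$, then
\[
\|[O(t),B]\|_\op\le2\|O\|_\op\|B\|_\op\,|S_O|\,e^{v|t|-\kappa'\dist(S_O,S)} .
\]
\end{lemma}

\begin{proof}
Let $t\ge0$; negative times are treated in the same way. Let $c(Y,t)$ be the supremum of $\|[A(t),B]\|_\op$ over all $A$ supported on $Y$ with $\|A\|_\op\le1$. The operator $A_t=e^{-\ii Nt}Ae^{\ii Nt}$ has the same support and norm as $A$. With $P^Y=\eps\sum_{Y'\cap Y\ne\varnothing}P_{Y'}$, the commutator $f(t)=[A_t(t),B]$ solves
\[
f'=\ii[P^Y(t),f]-\ii\big[A_t(t),[P^Y(t),B]\big].
\]
The first term generates a norm-preserving flow, so
\[
c(Y,t)\le c(Y,0)+2\eps\sum_{Y'\cap Y\ne\varnothing}\|P_{Y'}\|_\op\int_0^tc(Y',s)\,ds .
\]
Put $\varphi(Y)=\sum_{y\in Y}e^{-\kappa'\dist(y,S)}$. Then $c(Y,0)\le2\|B\|_\op\varphi(Y)$. A connected set $Y'$ has diameter at most $|Y'|-1$, whence $\sum_{Y'\cap Y\ne\varnothing}\|P_{Y'}\|_\op\varphi(Y')\le|P|'_{\kappa'}\varphi(Y)$. Iterating the integral inequality gives $c(Y,t)\le2\|B\|_\op\varphi(Y)e^{vt}$.
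\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U=e^Ge^{G_0}$, which is unitary. Define $\cN=U^*NU$ and $\cZ=U^*ZU$, with the decompositions given by $e^{-\Ad_{G_0}}e^{-\Ad_G}$. Then $H=\cN+\cZ+\cR$. Item (i) is immediate, and Item (iv) follows from $[N,Z]=0$.

For Item (ii), write
\[
\cN-N=e^{-\Ad_{G_0}}(e^{-\Ad_G}N-N)+(e^{-\Ad_{G_0}}N-N),
\]
and similarly for $\cZ-Z$. Apply \eqref{eq:conj} with the fixed step $\min\{1,(\kappa_1-\kappa')/2\}$. Lemma \ref{lem:NF}(i) then gives $|\cN-N|_{\kappa'}\le C\eps$ and $|\cZ-Z|_{\kappa'}\le C\eps^2$, which proves Item (ii).

For Item (iii), note that every extensive local $A$ satisfies
\[
\|[R,A]\|_\op\le2|A|_0\sum_S|S|\,\|R_S\|_\op\le2|\Lambda|\,|R|_0|A|_0 .
\]
We have $[H,\cZ]=U^*[R,Z]U$, $[H,\cN]=U^*[R,N]U$ and $|Z|_0\le C\eps$. Integrating in time and using Lemma \ref{lem:NF}(ii) gives the bound for $\cZ$, and the bound $2\eps\Gamma\|N\|_0|t|$ for $\cN$. The other bound for $\cN$ follows from energy conservation, which reads
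\[
\cN(t)-\cN=-(\cZ(t)-\cZ)-(\cR(t)-\cR).
\]

For Item (v), Duhamel's formula bounds the left-hand side by $\big|\int_0^t\|[\cR,O(s)]\|_\op\,ds\big|$. Assign each term $\cR_S$ to a site of $S$ closest to $S_O$. Lemma \ref{lem:LR} gives
\[
\|[\cR,O(s)]\|_\op\le2\|O\|_\op|\cR|_0\sum_{x\in\Lambda}\min\big\{1,|S_O|e^{v|s|-\kappa'\dist(x,S_O)}\big\}\le C'\|O\|_\op\,\eps\Gamma\,(1+\eps|s|)^d .
\]
Integration in $s$ completes the proof.
\end{proof}

\section{Optimality}\label{sec:opt}

By \eqref{eq:Delta}, $\Delta(t)<J/2$ for $t\le1/\Gamma$ when $\eps$ is small. This proves the lower bounds in Theorem \ref{thm:opt}; in case (c) we use (A) with $|P|_\kappa\le Je^{3\kappa}$. For the upper bounds we cover $\Lambda$ with independent blocks of order $1/\eps$ sites. In each block, one quantum of $N$ is resonantly converted into energy of $\eps\bar P$.

\subsection{Resonant blocks}

A \emph{block} is a box $\sB\subset\mathbb Z^d$ with a marked site $o$ and the operators
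\[
N_\sB=|0\rangle\langle0|_o,\qquad P_\sB=P^0+g\,\Xi,\qquad P^0=h\sum_{x\in\sB}\big(1-2|0\rangle\langle0|_x\big)+P^1 ,
\]
where $g,h>0$. Each local term of the self-adjoint operator $P^1$ commutes with $N_\sB$. The operator $\Xi$ is a single self-adjoint local term with $\bar\Xi=0$ and $\|\Xi\|_\op\le1$. Thus $\bar P_\sB=P^0$.

Let $\Omega=|0\cdots0\rangle$. We require a subspace $\cK\subset\ker N_\sB$ and a unit vector $u\in\cK$ such that
\[
P^1\Omega=0,\qquad P^0\cK\subset\cK,\qquad\Xi\,\Omega=u,\qquad\Xi\psi=\langle u,\psi\rangle\Omega\quad(\psi\in\cK).
\]
Let $K$ be the restriction of $P^0+h|\sB|$ to $\cK$. We require that its largest eigenvalue $E$ be simple, with a normalized eigenvector $\Psi$ such that $\mu=\langle\Psi,u\rangle>0$. We let $\gamma>0$ be a number such that all other eigenvalues are at most $E-\gamma$.

\begin{lemma}\label{lem:block}
Let $J\eps\le1/200$. Suppose that $P_\sB$ obeys the constraints defining one of the classes of Theorem \ref{thm:opt}, and that
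\begin{equation}\label{eq:blockhyp}
g\le\min\{\gamma/100,\,J\},\qquad E\ge J+\frac1\eps,\qquad|\sB|\le\frac3{2J\eps}.
\end{equation}
Then, for that class, $T(\eps)\le\pi E/(2g\mu)$.
\end{lemma}

\begin{proof}
Define
\[
\xi=g(E-K)^{-1}(u-\mu\Psi)\in\cK\cap\Psi^\perp,\qquad a=E-g\langle u,\xi\rangle .
\]
Then $\|\xi\|\le g/\gamma\le1/100$ and $0\le\langle u,\xi\rangle\le1/100$, so $1/\eps\le a\le E$. Hence $P'=P_\sB/(a\eps)$ obeys the same constraints as $P_\sB$. The space $\mathbb C\Omega\oplus\cK$ is invariant under $N_\sB+\eps P'$, which acts on it as $(M-h|\sB|)/a$, where
\[
M=a|\Omega\rangle\langle\Omega|+K+g\big(|\Omega\rangle\langle u|+|u\rangle\langle\Omega|\big).
\]
For $\phi=\Omega+\xi$, the choice of $a$ and $\xi$ gives the exact relations
\[
(M-E)\phi=g\mu\Psi,\qquad(M-E)\Psi=g\mu(\phi-\xi).
\]
Therefore $\chi(s)=\cos(g\mu s)\,\phi-\ii\sin(g\mu s)\,\Psi$ satisfies
\[
\ii\chi'-(M-E)\chi=-\ii g\mu\sin(g\mu s)\,\xi .
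\]
At $s_*=\pi/(2g\mu)$, Duhamel's formula gives $\|e^{-\ii(M-E)s_*}\phi+\ii\Psi\|\le\|\xi\|$, and so
\[
\|e^{-\ii(M-E)s_*}\Omega+\ii\Psi\|\le2\|\xi\|\le\tfrac1{50}.
\]
Starting from $\Omega$, the expectation of $N_\sB$ thus falls from $1$ to at most $1/2500$ at the time $t_*=as_*$. The energy $N_\sB+\eps\bar P'+(g/a)\Xi$ is conserved, $\langle\Omega,\Xi\Omega\rangle=0$, and $g/a\le J\eps$. So the expectation of $\bar P'$ increases by at least $0.99/\eps$.

Take $L$ so large that disjoint translates of $\sB$ cover at least $95\%$ of $\Lambda$. Put a copy of $(N_\sB,P')$ on each translate, and no terms elsewhere. Testing on the state $|0\cdots0\rangle$ gives
\[
\Delta(t_*)\ge\frac{0.95\cdot0.99}{\eps|\sB|}>0.6\,J .\qedhere
\]
\end{proof}

\subsection{The three constructions}

Throughout, $\eps$ is sufficiently small.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:opt}(a)]
Let $\sB$ be a segment of $n$ qubits, with $n-1=\lceil\frac1{2J\eps}+\frac12\rceil$, and let $o$ be any of its sites. Take
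\[
P^1=0,\quad u=|1\cdots1\rangle,\quad\cK=\mathbb Cu,\quad\Xi=|u\rangle\langle\Omega|+|\Omega\rangle\langle u|,\quad h=J\Big(1-\frac1n\Big),\quad g=\frac Jn\,e^{-\kappa(n-1)}.
\]
Then $|P_\sB|_\kappa=h+ge^{\kappa(n-1)}=J$. Moreover $E=2hn=2J(n-1)$, $\mu=1$, and $\gamma$ is arbitrary. So \eqref{eq:blockhyp} holds, and
\[
T(\eps)\le\pi n(n-1)e^{\kappa(n-1)}\le C\eps^{-2}e^{\kappa/(2J\eps)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:opt}(b)]
Take $q=3$, $\lambda=g=J/\Theta$ and $h=J-3\lambda$. Let $n$ be the least integer with $2h(rn+1)\ge J+1/\eps$, and put $\sB=\{0,\dots,rn\}$, $o=0$. Writing $1^r$ and $0^r$ for strings of $r$ equal symbols, set
\[
\Xi=\big(|2\rangle\langle0|+|0\rangle\langle2|\big)_o,\qquad P^1=\lambda\sum_{j=0}^{n-1}\big(|1^r\,2\rangle\langle2\,0^r|+|2\,0^r\rangle\langle1^r\,2|\big)_{\{rj,\dots,rj+r\}} .
\]
The terms of $P^1$ commute with $N_\sB$ and act on $r+1$ sites. Each site lies in at most two of them, so $|P_\sB|_0\le h+2\lambda+g=J$.

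Let $\cK$ be spanned by $\psi_j=|1^{rj}\,2\,0^{r(n-j)}\rangle$ for $0\le j\le n$, and let $u=\psi_0$. In this basis $K$ is tridiagonal, with diagonal entries $2h(rj+1)$ and off-diagonal entries $\lambda$. The min-max principle gives
\[
2h|\sB|\le E\le2h|\sB|+2\lambda,
\]
and shows that the gap below $E$ is at least $2hr-2\lambda\ge J$. So \eqref{eq:blockhyp} holds with $\gamma=J$.

By the Perron--Frobenius theorem we may take all components $\Psi_j$ positive. The eigenvalue equation gives $E\Psi_j\ge\lambda\Psi_{j+1}$, and some component is at least $(n+1)^{-1/2}$. Hence
\[
\mu=\Psi_0\ge(n+1)^{-1/2}(\lambda/E)^n .
\]
Now $\ln(E/\lambda)\le\Theta+\ln\Theta+C$ and $n\le(1+C/\Theta)/(2rJ\eps)$. Lemma \ref{lem:block} therefore gives
\[
\ln T(\eps)\le n\ln(E/\lambda)+C\Theta\le\frac{\Theta+\ln\Theta+C}{2rJ\eps}.\qedhere
\]
\end{proof}

In the last example the excited region can grow in only one order. In two dimensions we use a tree that can grow in factorially many orders, which cancels the factor $\Theta$. Such trees were first found by Bouch \cite{Bouch}; see also \cite{Tasaki}. We need one that fills a square, and we use a dyadic tree similar to the classical H-tree layout.

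A \emph{subtree} will mean a connected set of vertices that contains the root. A \emph{growth order} of a subtree is an ordering of its vertices in which each vertex other than the root comes after its parent.

\begin{lemma}\label{lem:tree}
Let $m\ge2$ and $n=m^2$. The square $\{0,\dots,m-1\}^2$ has a nearest-neighbour spanning tree, rooted at $o=(0,0)$, in which each vertex has at most two children and each subtree $A$ has at least $4^{-5n}|A|!$ growth orders.
\end{lemma}

\begin{proof}
Let $\val$ be the $2$-adic valuation, with $\val0=\infty$. Define the parent of $(x,y)\ne o$ to be $(x-1,y)$ if $\val y\ge\val x$, and $(x,y-1)$ otherwise. This defines a spanning tree, in which the children of $(x,y)$ are among $(x+1,y)$ and $(x,y+1)$. The quantity $k(x,y)=\max\{\val x,\val y\}$ does not decrease when we pass to the parent.

Let $s(z)$ be the number of descendants of $z$, including $z$. Suppose that $z=(x,y)$ with $x,y\ge1$. The path from a descendant to $z$ is monotone in both coordinates, and all its vertices have $k\le k(z)$. It therefore meets no row or column whose index is a multiple of $2^{k(z)+1}$, which gives $s(z)\le4^{k(z)+1}$. Since $\sum_{x=1}^{m-1}\val x\le m$, the sum of $k(z)+1$ over these vertices is at most $3n$. The other vertices, at most $2m$ in number, have $s(z)\le m^2\le4^m$. Altogether $\prod_zs(z)\le4^{5n}$.

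By the hook formula for rooted trees (see \cite[Lemma 6.2]{Bouch}), $A$ has exactly $|A|!/\prod_{z\in A}s_A(z)$ growth orders, where $s_A(z)$ counts the descendants of $z$ in $A$, including $z$. Since $s_A(z)\le s(z)$, the claim follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:opt}(c)]
Let $m$ be the least integer with $Jm^2\ge J+1/\eps$, and put $n=m^2$. Let $\sB$ be a planar $m\times m$ square of qubits, carrying the tree of Lemma \ref{lem:tree}. Write $p(z)$ for the parent of $z$ and $X_z$ for the spin flip at $z$. Define
\[
\Xi_z=X_z\,|1\rangle\langle1|_{p(z)}\prod_{z':\,p(z')=z}|0\rangle\langle0|_{z'},
\]
omitting the factor at $p(z)$ when $z=o$. Take
\[
h=J/2,\qquad\lambda=J/8,\qquad P^1=\lambda\sum_{z\ne o}\Xi_z,\qquad\Xi=\Xi_o ,
\]
and $g\le\lambda$ to be fixed below. Each $\Xi_z$ acts on a connected set of at most four sites, and each site lies in at most four of these sets. Hence $|P_\sB|_0\le h+4\lambda=J$.

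Let $\cK$ be spanned by the configurations whose set of ones is a subtree $A$, and let $u$ correspond to $A=\{o\}$. The requirements on $P^1$ and $\Xi$ are then satisfied. The matrix $K$ has diagonal entries $J|A|$. Its entry between $A$ and $A'$ is $\lambda$ if they differ by one vertex, in which case we write $A\sim A'$, and its other entries vanish. It is nonnegative and irreducible. So $E$ is simple, $\Psi$ has positive components, and $Jn\le E\le Jn+\lambda n\le2Jn$.

\emph{Overlap.} Let $k=|A|-1$. Each growth order of $A$ is a path of length $k$ from $\{o\}$ to $A$. By Lemma \ref{lem:tree} and the inequality $n^k/k!\le e^n$,
\[
E^{-k}(K^k)_{\{o\},A}\ge\frac{4^{-5n}\,k!}{(16n)^k}\ge\vartheta:=(4^7e)^{-n}.
\]
Since $K^k\Psi=E^k\Psi$ and $K$ is symmetric, we get $\Psi_{\{o\}}\ge\vartheta\Psi_A$ and $\Psi_A\ge\vartheta\Psi_{\{o\}}$. Some component of $\Psi$ is at least $2^{-n/2}$. Hence all components, including $\mu=\Psi_{\{o\}}$, are at least $\mu_0:=2^{-n/2}\vartheta^2$.

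\emph{Gap.} Write a real unit vector orthogonal to $\Psi$ as $f\Psi=(f_A\Psi_A)_A$. Then $f$ changes sign and $\max|f|\ge1$. Any two subtrees are joined by a path of at most $2n$ steps, so $|f_A-f_{A'}|\ge1/(2n)$ for some $A\sim A'$. The eigenvalue equation for $\Psi$ gives, with a sum over unordered pairs,
\[
\langle f\Psi,(E-K)f\Psi\rangle=\lambda\sum_{A\sim A'}\Psi_A\Psi_{A'}(f_A-f_{A'})^2\ge\frac{\lambda\mu_0^2}{4n^2}=:\gamma .
\]

Choose $g=\gamma/100$. Then $g\le\lambda$ and \eqref{eq:blockhyp} holds. Lemma \ref{lem:block} gives
\[
T(\eps)\le Cn^3\mu_0^{-3}\le e^{Cn}\le e^{C/\eps}.\qedhere
\]
\end{proof}

\end{document}
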